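\documentclass[10pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\smax}{s_{\max}}

\begin{document}

\title{Global Stability Is Undecidable for\\ Second-Order Rational Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global asymptotic stability of rational difference equations is usually proved one equation, or one small family, at a time.
This paper shows that no algorithm decides it in general.
The result holds for scalar equations of order two and bounded degree, with nonnegative integer coefficients, even when the equilibrium is known to be unique and locally exponentially stable.
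The main idea is to let every second term of a solution store a whole computation in its digits while the other terms check that computation.
The stored value decays unless the check succeeds.
Three further conclusions follow:
\begin{inparaenum}[\it i)]
\item every sound, effective proof method misses some globally stable equations,
\item the existence of a nonconstant periodic solution is undecidable, and
\item order two is the exact threshold, since the problem is decidable in order one.
\end{inparaenum}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Rational difference equations arise as population models and have long served as test cases for nonlinear discrete dynamics~\cite{KL93,KL01,CL08}.
This paper studies scalar equations of order two,
\begin{equation}
x_{k+1}=R(x_{k-1},x_k),
\label{eq:rde}
\end{equation}
where $R$ is a quotient of polynomials with nonnegative coefficients and the initial values are positive.
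The basic question about~\eqref{eq:rde} is whether an equilibrium is \emph{globally asymptotically stable}.
This asks that
\begin{inparaenum}[\it i)]
\item solutions which start near the equilibrium remain near it, and
\item all solutions converge to it.
\end{inparaenum}
Linearization usually answers the first part.
No comparable test is known for the second, which is the subject of many conjectures in the monographs cited above.

Hogan and Zeilberger~\cite{HZ12} proposed to automate such proofs.
Their algorithm looks for an iterate of the equation that shrinks the distance to the equilibrium, and it verifies the resulting polynomial inequality.
The method, later extended by Spahn and Zeilberger~\cite{SZ23}, is sound, but its authors point out that it need not succeed.
It is natural to ask whether some other algorithm handles all such equations.
This is a discrete-time counterpart of Arnold's question on deciding stability for polynomial vector fields~\cite{Arn76}.
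Arnold's question was recently answered negatively, in dimension five~\cite{Kor26}.
For maps, global stability is known to be undecidable for piecewise affine systems, in dimension two with discontinuities~\cite{BBKPT01} and in dimension three without them~\cite{BBKT01}.
None of these results applies to~\eqref{eq:rde}, which is an analytic system in the plane whose first coordinate merely copies the second.

This paper proves that global asymptotic stability of~\eqref{eq:rde} is undecidable.
From an input $m$ of a fixed register machine, it constructs an equation of bounded degree that is globally asymptotically stable if the machine runs forever, and has infinitely many periodic solutions if the machine halts (Theorem~\ref{thm:main}).

The difficulty is that global stability quantifies over \emph{all} initial values, and almost none of them encode a computation.
The construction therefore checks computations instead of running them.
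The solutions of interest alternate between a slowly changing value $X$ and a much larger, quickly changing value $Y$.
The digits of $1/\log X$ are a proposed record of a halting computation, and $Y$ reads that record twice.
The value $X$ acts as a Lyapunov function that is allowed to fail in one way only: it may rise, by less than one, at the end of a check.
Inaccurate reading lowers $X$ by more than that.
A solution can thus avoid convergence only by checking a correct record.

Section~\ref{sec:digits} develops the check as a piecewise affine map of the line with one real parameter.
Section~\ref{sec:rational} realizes that map by a single rational function without subtraction.
Section~\ref{sec:main} gives the main theorem, its consequences for stability proofs, and the matching decidability result in order one.
All proofs are in Appendix~\ref{app:proofs}.

\section{Background: Rational Difference Equations}
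\label{sec:background}

This section fixes terminology and lists the classical results that the proofs use.

\paragraph{Equations and Stability.}
An \emph{equation} is a recurrence~\eqref{eq:rde} with $R=P/Q$, where $P,Q$ are nonzero polynomials with nonnegative integer coefficients.
Its \emph{degree} is $\max(\deg P,\deg Q)$.
Functions of this form are called \emph{subtraction-free}.
They are positive and analytic on $(0,\infty)^2$.
They include the positive rational constants and are closed under sums, products and quotients.
A \emph{solution} is a sequence that satisfies~\eqref{eq:rde} with $x_{-1},x_0>0$.
An \emph{equilibrium} is a number $\bar x>0$ with $R(\bar x,\bar x)=\bar x$.

\begin{definition}[Global asymptotic stability~\cite{KL01,HZ12}]
An equilibrium $\bar x$ is
\begin{itemize}
\item \textbf{stable} if for every $\gamma>0$ there is $\delta>0$ such that $|x_{-1}-\bar x|+|x_0-\bar x|<\delta$ implies $|x_k-\bar x|<\gamma$ for all $k\ge0$,
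\item \textbf{globally attractive} if every solution converges to $\bar x$,
\item \textbf{globally asymptotically stable (GAS)} if it is stable and globally attractive.
\end{itemize}
\end{definition}

\paragraph{Register Machines.}
A register machine has finitely many registers holding natural numbers and a finite program.
An instruction increments a register, or decrements a register unless it is zero and branches on which case occurred, or halts.
On input $m$, the first register starts at $m$ and the others at $0$.
There is a machine $\M$ whose set of halting inputs is undecidable~\cite{Min67}.
That set is recursively enumerable, so its complement is not.
The machine $\M$ is fixed throughout.

\paragraph{Tools and Conventions.}
The first-order theory of the real field is decidable~\cite{Tar51}.
The Poincar\'e--Miranda theorem~\cite{Kul97} says that a continuous map $(f_1,f_2)$ from a rectangle to $\mathbb{R}^2$ has a zero if $f_1$ is positive on one side and negative on the opposite side, and the same holds for $f_2$ on the other two sides.
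Coppel's theorem~\cite{Cop55} says that every orbit of a continuous self-map of a compact interval converges if the map has no point of least period two.
Logarithms are to base $2$ unless indicated.
A \emph{constant}, including one implied by $O(\cdot)$, depends only on $\M$ and never on $m$.

\section{Checking Computations in the Digits of a Parameter}
\label{sec:digits}

This section first puts the computations of $\M$ in a form that can be checked by comparing a word with two shifted copies of itself.
It then carries out the comparison in a single real variable.

\subsection{Delay Automata}

\begin{definition}[Delay automaton]
A \textbf{delay automaton} consists of an integer $A\ge3$, a finite set $\St$ of states with an initial state $s_0$, and a partial transition function
\[
\delta:\St\times\{0,\dots,A-1\}^2\rightharpoonup\{1,\dots,A-1\}\times\St .
\]
A transition $\delta(s,p,q)=(w,s')$ \textbf{reads} $(p,q)$ and \textbf{writes} $w$.
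No transition enters $s_0$.
Exactly one transition leaves $s_0$; it reads $(0,0)$ and does not write $1$.

For integers $L>m\ge0$, the \textbf{$(L,m)$-run} starts in $s_0$ with $w_i=0$ for $i\le0$.
At step $i\ge1$ it reads $(w_{i-L},w_{i-L+m})$ and writes $w_i$.
It stops and \textbf{accepts} when it writes $1$.
It stops and \textbf{rejects} when no transition is defined.
\end{definition}

The first symbol read provides a circular tape of length $L$.
The second serves only to load the input $m$.

\begin{lemma}[Simulation by a delay automaton]
\label{lem:automaton}
There is a delay automaton such that
\begin{inparaenum}[\it i)]
\item every $(L,m)$-run stops after at most $(L+1)^2$ transitions,
\item if some $(L,m)$-run accepts, then $\M$ halts on $m$, and
\item if $\M$ halts on $m$, then the $(L,m)$-run accepts for all large $L$.
\end{inparaenum}
\end{lemma}

This automaton is fixed from now on.
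The time bound in part \textit{i)} is important: a check is over after $O(L^2)$ steps, before small numerical errors have had time to grow.

\subsection{Digit Rules}

Let $\Lambda=100A^3$ and $c_m=A+A^2\Lambda^m$.
Number the states of the automaton $4,\dots,\smax$ and add an extra \emph{scan mode} $\alpha=3$.
The integers $3,\dots,\smax$ are called \emph{modes}.
A real number $\varphi$ close to a mode $s$ represents that mode together with the base-$\Lambda$ digits of $\varphi-s$, which are waiting to be read.

Each \emph{rule} has a mode $s$, a digit $d\in\{0,\dots,A^3-1\}$ and a target mode $s'$.
It is either a \emph{shift}, with a load $c\in\{0,c_m\}$, or a \emph{reset}.
The rules are listed in Table~\ref{tab:rules}.
The resets in the last row are called \emph{closing}.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Mode & Digit & Target & Kind\\
\hline
$\alpha$ & $0,2,3,\dots,A-1$ & $\alpha$ & shift with load $0$\\
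$\alpha$ & $1$ & $s_0$ & reset\\
$s_0$ & $0$ & $s_0$ & shift with load $0$\\
$s$ & $w+Ap+A^2q$, where $\delta(s,p,q)=(w,s')$, $w\ne1$ & $s'$ & shift with load $c_m$ if $s=s_0$, else $0$\\
$s$ & $1+Ap+A^2q$, where $\delta(s,p,q)=(1,s')$ & $\alpha$ & reset (closing)\\
\hline
\end{tabular}
\caption{The digit rules. Only the load $c_m$ depends on the input $m$.}
\label{tab:rules}
\end{table}

A rule is determined by its mode and digit, so it is identified with the integer $e=\Lambda s+d$.
Let $E$ be the finite set of rules.
For a parameter $\eps>0$, the \emph{offset} and the \emph{image} of $\varphi$ under rule $e$ are
\[
r_e(\varphi)=\Lambda\varphi-e,\qquad
T_e(\varphi)=
\begin{cases}
s'+r_e(\varphi)+c\,\eps&\text{for a shift with target $s'$ and load $c$,}\\
s'+\eps&\text{for a reset with target $s'$.}
\end{cases}
\]
A shift removes the leading digit and adds $c$ fresh copies of $\eps$.
A reset discards all digits and starts reading $\eps$ again.

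\begin{definition}[Round]
Let $\eta\ge0$.
An \textbf{$\eta$-round} with parameter $\eps$ is a sequence of rules $e_1,\dots,e_J$, of which exactly the last is closing, together with reals $\varphi_1,\dots,\varphi_J$ such that
\[
|\varphi_1-\alpha-\eps|\le\eta,\qquad
|r_{e_j}(\varphi_j)|\le\tfrac14\quad(j\le J),\qquad
|\varphi_{j+1}-T_{e_j}(\varphi_j)|\le\eta\quad(j<J).
\]
\end{definition}

A round reads $\eps$ in two passes.
The first pass, in the scan mode, confirms that the digits of $\eps$ are smaller than $A$.
The second pass skips the leading zeros and then adds $c_m\eps$.
From then on, each digit it sees packs together three digits of $\eps$, at the distances required by the automaton.
The first pass is what guarantees that these three digits can be told apart.

\begin{example}[Aligning a word with its shift]
For illustration, take $A=10$, use base $1000$, and keep only the summand $A$ of the load.
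Suppose the digits of $\eps$ begin $0,0,2,3,4,5,6$.
Adding $10\eps$ after the third digit makes the reader see $0,0,2,3,4,25,36,\dots$.
The digit $25$ displays the current symbol $5$ next to the symbol $2$ from three places earlier.
\end{example}

The delay is thus the position of the first nonzero digit of $\eps$.
For $0<\eps<1$, define the delay, a time horizon and an error tolerance by
\[
L(\eps)=\lceil\log_\Lambda(1/\eps)\rceil,\qquad
H(\eps)=L(\eps)+(L(\eps)+1)^2,\qquad
\eta(\eps)=\Lambda^{-H(\eps)-1}.
\]

\begin{lemma}[Soundness of rounds]
\label{lem:sound}
Let $0<\eps\le\Lambda^{-m-2}$.
If there is an $\eta(\eps)$-round with parameter $\eps$, then $\M$ halts on $m$.
\end{lemma}

\begin{lemma}[Completeness of rounds]
\label{lem:complete}
Suppose $\M$ halts on $m$.
For every large $L$ there are rules $e_1,\dots,e_{2J}$ and parameters $\eps_\sigma$, depending continuously on $\sigma\in[-\frac1{20},\frac1{20}]$, such that for each $\sigma$:
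\begin{enumerate}[\it i)]
\item $L(\eps_\sigma)=L$ and $J\le H(\eps_\sigma)$,
\item the rules form a $0$-round with parameter $\eps_\sigma$, in which the resets are $e_J$ and $e_{2J}$,
\item all offsets in this round have absolute value at most $\frac7{100}$, and the last is within $\frac1{50}$ of $\sigma$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:sound} needs no bound on the length of the round.
In Lemma~\ref{lem:complete}, the number $\sigma$ is the unread tail of $\eps_\sigma$.
It is later used to close up a periodic solution.

\section{Rational Realization}
\label{sec:rational}

This section turns the rules into one equation.
A pair $(X,Y)$ with $X>1$ represents
\begin{equation}
\eps=\frac1{\log X},\qquad \varphi=\frac{\log Y}{\log X}.
\label{eq:coords}
\end{equation}
In these coordinates the offsets and images of the rules become monomials.

\subsection{The Equation}

Let $N=2\smax\ge8$.
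Let $C_*$ and $X_*\ge100$ be integer constants, which are chosen in Lemmas~\ref{lem:average} and~\ref{lem:double}, and put
\[
X_0=\max\bigl(X_*,2^{\Lambda^{m+2}}\bigr),\qquad C=C_*\,2^{c_m}X_0^{2N}.
\]
For a rule $e$ with target $s'$, define the following functions of $X,Y>0$:
\begin{align*}
Z_e&=Y^\Lambda X^{-e},&
G_e&=\begin{cases}2^{c}X^{s'}Z_e&\text{for a shift with load $c$,}\\ 2X^{s'}&\text{for a reset,}\end{cases}\\
W_e&=\frac{X^N}{C\,(Z_e^{4N}+Z_e^{-4N})},&
S_e&=\begin{cases}X\,\dfrac{X(Z_e+1)+2Z_e}{(X+1)(Z_e+1)}&\text{if $e$ is closing,}\\[2mm] X&\text{otherwise.}\end{cases}
\end{align*}
All four are subtraction-free.
In the coordinates~\eqref{eq:coords},
\begin{equation}
Z_e=X^{r_e(\varphi)},\qquad G_e=X^{T_e(\varphi)},\qquad
\frac{X^{N(1-4|r_e(\varphi)|)}}{2C}\le W_e\le\frac{X^{N(1-4|r_e(\varphi)|)}}{C}.
\label{eq:monomials}
\end{equation}
So $W_e$ is a weight that is large only when the offset of $e$ is small, and $G_e$ is the next value of $Y$.
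The function $S_e$ is the next value of $X$.
For a closing rule it satisfies
\begin{equation}
S_e-X=\frac{X}{X+1}\cdot\frac{Z_e-1}{Z_e+1}\in(-1,1).
\label{eq:steer}
\end{equation}

The equation for the input $m$ is the weighted average
\begin{equation}
R_m(x,y)=\frac{\kappa+\sum_{e\in E}W_e(x,y)\,S_e(x,y)+\sum_{e\in E}W_e(y,x)\,G_e(y,x)}
{1+\sum_{e\in E}W_e(x,y)+\sum_{e\in E}W_e(y,x)},
\label{eq:R}
\end{equation}
where $\kappa$ is the rational number for which $R_m(1,1)=1$.
The input $m$ affects only the coefficients $2^{c_m}$, $C$ and $\kappa$, and no exponent.

\subsection{Slow and Fast Steps}

At a point $(x,y)$, each rule $e$ contributes two \emph{terms} to~\eqref{eq:R}.
Its \emph{slow term} has arguments $(X,Y)=(x,y)$ and value $S_e(X,Y)$.
Its \emph{fast term} has arguments $(X,Y)=(y,x)$ and value $G_e(X,Y)$.
In both cases the weight is $W_e(X,Y)$.
A term is \emph{active} if its arguments satisfy $X\ge X_0$ and $|r_e(\varphi)|<\frac12$.

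\begin{lemma}[One active term]
\label{lem:average}
If $C_*$ is large enough, then $\kappa>0$ and the following hold at every $(x,y)\in(0,\infty)^2$.
\begin{enumerate}[\it i)]
\item At most one term is active, and its arguments satisfy $Y>X^2$.
A term of weight greater than $1$ is active and has $|r_e(\varphi)|<\frac14$.
\item If no term is active, then $R_m(x,y)\in[\frac12,2]$.
If a term of weight $W$ and value $V$ is active, then
\[
R_m(x,y)=\lambda V+(1-\lambda)\theta\quad\text{with}\quad
\theta\in[\tfrac12,2],\quad 0<\lambda<1,\quad \frac1{1+W}\le1-\lambda\le\frac2W .
\]
\item If $(x,y)\in[\frac12,2]^2$, then $|R_m(x,y)-1|\le\frac12\max(|x-1|,|y-1|)$.
\end{enumerate}
\end{lemma}

By part \textit{ii)}, a slow term of small weight pulls $X$ down towards $\theta$.
A solution can keep $X$ large only if its weights are large, and the next lemma shows that it then follows the digit rules accurately.

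\begin{lemma}[Two steps apply one rule]
\label{lem:double}
There is a constant $K\ge1$ such that the following holds if $X_*$ is large enough.
Let $X\ge X_0$, $Y>0$ and $|X'-X|\le5$.
Let $e$ be a rule with $W:=W_e(X',Y)\ge X/5$, and put
\[
X''=R_m(X',Y),\qquad Y''=R_m(Y,X''),\qquad
\eps=\frac1{\log X},\qquad \varphi=\eps\log Y,\qquad \varphi''=\eps\log Y''.
\]
Then
\[
|X''-S_e(X',Y)|\le\frac{3X}{W},\qquad
|r_e(\varphi)|<\frac14,\qquad
|\varphi''-T_e(\varphi)|\le\frac KX\le\eta(\eps).
\]
\end{lemma}

The last inequality compares two scales.
The equation makes errors of size $O(1/X)$, while a round tolerates errors of size $2^{-O((\log\log X)^2)}$, which is much larger.

\section{Undecidability of Global Stability}
\label{sec:main}

This section combines the preceding lemmas and then draws the consequences.

\begin{theorem}[Stability versus halting]
\label{thm:main}
There are a constant $D$ and an algorithm that maps each $m\in\mathbb{N}$ to an equation $x_{k+1}=R_m(x_{k-1},x_k)$ of degree at most $D$, with nonnegative integer coefficients, such that:
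\begin{enumerate}[\it i)]
\item its only equilibrium is $1$, and this equilibrium is locally exponentially stable,
\item if $\M$ does not halt on $m$, then the equilibrium is GAS,
\item if $\M$ halts on $m$, then the equation has infinitely many nonconstant periodic solutions.
\end{enumerate}
\end{theorem}

Part \textit{ii)} tracks the quantity $\min(x_{k-1},x_k)$ along a solution.
This quantity can rise only at a closing rule, and only by less than $1$.
If it lost little between two closing rules, then Lemma~\ref{lem:double} would produce an accurate round, which Lemma~\ref{lem:sound} excludes.
Part \textit{iii)} follows the round of Lemma~\ref{lem:complete}.
By~\eqref{eq:steer}, that round raises $X$ for one sign of $\sigma$ and lowers it for the other, and a periodic solution lies in between.

\paragraph{Decision Problems.}
The two cases of Theorem~\ref{thm:main} are far enough apart to settle several problems at once.

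\begin{corollary}[Undecidability]
\label{cor:undecidable}
For equations~\eqref{eq:rde} of degree at most $D$ whose only equilibrium is $1$ and is locally exponentially stable, it is undecidable whether
\begin{inparaenum}[\it i)]
\item the equilibrium is GAS,
\item it is globally attractive,
\item every solution converges,
\item a nonconstant periodic solution exists.
\end{inparaenum}
Moreover, when nonconstant periodic solutions exist, no computable function of the coefficients bounds the smallest of their periods.
\end{corollary}

\paragraph{Proof Methods.}
A \emph{sound proof method} is a recursively enumerable set of equations, each of which has a GAS equilibrium.
The algorithm of Hogan and Zeilberger~\cite{HZ12} gives one such set.
Another is given by \emph{semialgebraic Lyapunov functions}.
These are continuous semialgebraic functions $v:(0,\infty)^2\to[0,\infty)$ with compact sublevel sets that vanish only at $(\bar x,\bar x)$ and satisfy $v(y,R(x,y))<v(x,y)$ at all other points.

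\begin{corollary}[Incompleteness]
\label{cor:incomplete}
Every sound proof method fails on $R_m$ for infinitely many $m$ for which $R_m$ is GAS.
In particular, some $R_m$ is GAS but has no semialgebraic Lyapunov function.
If ZFC is consistent, then some $R_m$ is GAS but not provably so in ZFC.
\end{corollary}

\paragraph{Order One.}
The order in Theorem~\ref{thm:main} cannot be lowered.
The following criterion is classical~\cite{Cop55,Sed03}; a short proof is included for completeness.

\begin{proposition}[Decidability in order one]
\label{prop:one}
Let $f:(0,\infty)\to(0,\infty)$ be continuous with $f(\bar x)=\bar x$.
Then $\bar x$ is GAS for $x_{k+1}=f(x_k)$ if and only if
\[
(f(x)-x)(x-\bar x)<0\quad\text{and}\quad(f(f(x))-x)(x-\bar x)<0\qquad\text{for all }x\ne\bar x .
\]
Hence global asymptotic stability is decidable for rational difference equations of order one with integer coefficients.
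\end{proposition}

\section{Related Work}
\label{sec:related}

The discussion is limited to decision procedures for stability and to the origins of the techniques used above.

\paragraph{Stability of Rational Difference Equations.}
Many sufficient conditions for global stability are known, especially when $P$ and $Q$ have degree one~\cite{KL93,KL01,CL08}.
For the equations of order two and degree one with all coefficients positive, Basu and Merino~\cite{BM09} proved that every solution converges to the equilibrium or to a solution of period two.
Corollary~\ref{cor:undecidable} shows that no statement of this kind, with a computable bound on the period, holds in higher degree.
The closest algorithmic work~\cite{HZ12,SZ23} applies a contraction criterion of Kruse and Nesemann~\cite{KN99} to the class of equations considered here.
Corollary~\ref{cor:incomplete} shows that no refinement of these algorithms can be complete.

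\paragraph{Undecidability of Stability.}
Blondel, Bournez, Koiran, Papadimitriou and Tsitsiklis~\cite{BBKPT01} proved undecidability for discontinuous piecewise affine maps of the plane.
Blondel, Bournez, Koiran and Tsitsiklis~\cite{BBKT01} did so for continuous piecewise affine maps in dimension three and for saturated linear systems.
For polynomial vector fields, Korda~\cite{Kor26} proved undecidability of Lyapunov stability in dimension five, and also obtained undecidability of global asymptotic stability.
Shevchenko, Liu and Liu~\cite{SLL26} treated global asymptotic stability of homogeneous fields.
To our knowledge, Theorem~\ref{thm:main} is the first published undecidability result for stability of rational difference equations, of any order.

\paragraph{Techniques.}
Storing a tape in the digits of a real number is standard~\cite{Moo90}.
So is checking a computation by reading one word with several heads~\cite{Ros66}.
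The passage between piecewise affine maps and subtraction-free maps through logarithms is the idea behind ultradiscretization~\cite{TTMS96}.
Korda~\cite{Kor26} also controls meaningless initial states by charging a penalty for inaccuracy.
Analytic maps can simulate Turing machines in dimensions one and two~\cite{KM99}, but those maps use trigonometric functions and the simulation concerns selected orbits.
The new ingredient here is that one slowly varying number serves simultaneously as the tape, the precision parameter and the Lyapunov function.
This is what allows the construction to fit into a scalar recurrence of order two.

\section{Conclusion}

This paper shows that global asymptotic stability of rational difference equations with nonnegative coefficients is undecidable from order two onwards, and that order one is the only decidable order.
The obstruction is entirely global, since all the equations constructed have a unique equilibrium that attracts nearby solutions exponentially fast.
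The degree $D$ is very large, so the result does not bear on the individual conjectures about equations of degree one.
It also does not settle Arnold's problem for vector fields in low dimension.
Remaining questions include
\begin{inparaenum}[\it i)]
\item the smallest degree at which the problem is undecidable in order two, and
\item its exact position in the arithmetical hierarchy, for which Theorem~\ref{thm:main} gives $\Pi^0_1$-hardness.
\end{inparaenum}

\appendix
\section{Proofs}
\label{app:proofs}

The three parts of this appendix contain the proofs for Sections~\ref{sec:digits}, \ref{sec:rational} and~\ref{sec:main}.

\subsection{Proofs for Checking Computations}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:automaton}}]
Let $\M$ have $\nu$ registers and put $A=2^{\nu+2}+2$.
The symbols $2,\dots,A-1$ encode tuples of $\nu+2$ bits: a mark, a clock bit, and one bit per register.
Call steps $jL+1,\dots,(j+1)L$ \emph{sweep} $j$.
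The symbols written in one sweep form a tape of length $L$.
The value of a register, or of the clock, is the number of ones on its track.

During sweep $0$ the first symbol read is $0$.
The automaton sets the mark at step $1$ only, sets the bit of the first register exactly when the second symbol read is nonzero, and clears all other bits.
The second symbol is nonzero exactly at the steps $L-m<i\le L$.
So sweep $0$ writes the initial configuration of $\M$ on input $m$.

In later sweeps the automaton ignores the second symbol.
The first symbol is the one written at the same place in the previous sweep.
The automaton copies it, apart from the changes needed to execute one instruction of $\M$ and to increment the clock.
To increment a track, it turns the first $0$ on that track into $1$.
To decrement a track, it turns the first $1$ into $0$.
Its finite control holds the current instruction and records whether these bits were found.

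The mark signals the start of a new sweep.
On reading it, the automaton rejects if an increment in the preceding sweep found no $0$.
Otherwise it determines the next instruction.
If that instruction is to halt, it writes $1$; if not, it starts executing the instruction on the current cell.

The simulation is faithful until the run stops, which gives \textit{ii)}.
If $\M$ halts after $T$ instructions and $L>m+T$, then no increment fails, which gives \textit{iii)}.
The clock is full after sweep $L$, so its increment fails in sweep $L+1$.
The run therefore stops by step $(L+2)L+1=(L+1)^2$, which gives \textit{i)}.
\end{proof}

The next two proofs share some calculations.
A \emph{pass} is a block of rules that starts at the beginning of a round or just after a reset, and ends with the next reset.
Its \emph{exact offsets} are obtained by applying the same rules without error, starting from $\alpha+\eps$ or from the image of the preceding reset.
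Each shift multiplies errors by $\Lambda$.
So if the starting value and all images have error at most $\eta$, then
\begin{equation}
\text{the $j$-th offset of a pass differs from the exact one by at most }\eta(\Lambda+\dots+\Lambda^j)\le2\eta\Lambda^j.
\label{eq:error}
\end{equation}

Suppose that the mode of each rule is the target of the preceding one.
A pass in the scan mode with digits $a_1,a_2,\dots$ has exact offsets
\[
u_j=\Lambda^j\eps-\sum_{i=1}^ja_i\Lambda^{j-i}.
\]
A pass from $s_0$ with digits $b_1,b_2,\dots$, whose $L$-th rule leaves $s_0$, has exact offsets
\[
v_j=\Lambda^j\eps-\sum_{i=1}^jb_i\Lambda^{j-i}\quad(j\le L),\qquad
v_j=(1+c_m\Lambda^{-L})\Lambda^j\eps-\sum_{i=1}^jb_i\Lambda^{j-i}\quad(j>L).
\]

\begin{lemma}[Superposition of digits]
\label{lem:super}
Let $J\ge L>m$ and $a_1,\dots,a_J\in\{0,\dots,A-1\}$, with $a_j=0$ for all integers $j<L$.
Suppose $|u_J|\le\frac13$, and put $a'_j=a_j+Aa_{j-L}+A^2a_{j-L+m}$.
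Then $|u_j|\le A/\Lambda$ for $1\le j<J$.
Moreover, if $j\le J$ and $b_i=a'_i$ for all $i<j$, then
\[
|v_j-u_j-(a'_j-b_j)|\le\tfrac1{50}.
\]
\end{lemma}

\begin{proof}
The first claim follows by backward induction from $u_j=(a_{j+1}+u_{j+1})/\Lambda$.
For $j\le L$ we have $a'_j=a_j$, because $j-L+m<L$, and so the left side of the second claim is zero.
For $j>L$, expanding $c_m=A+A^2\Lambda^m$ gives
\[
v_j=u_j+Au_{j-L}+A^2u_{j-L+m}+(a'_j-b_j).
\]
Both $j-L$ and $j-L+m$ lie in $\{1,\dots,J-1\}$.
The two middle terms therefore contribute at most $(A^2+A^3)/\Lambda\le\frac1{50}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:sound}}]
Write $L,H,\eta$ for $L(\eps),H(\eps),\eta(\eps)$.
The hypothesis on $\eps$ gives $L\ge m+2$ and $c_m\eps\le2A^2/\Lambda^2<\frac1{100}$.

First, the modes in the round match up.
The number $\varphi_{j+1}$ is within $\frac14+c_m\eps+\eta<\frac12$ of the target of $e_j$.
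It is also within $(A^3+\frac14)/\Lambda<\frac12$ of the mode of $e_{j+1}$.
So these two integers are equal.
In the same way, $e_1$ has mode $\alpha$.
By Table~\ref{tab:rules}, the round consists of a pass in the scan mode with digits $a_1,\dots,a_{J_1}$, where $a_{J_1}=1$, followed by a pass from $s_0$ with digits $b_1,\dots,b_{J_2}$.
By~\eqref{eq:error}, the first $H$ exact offsets of each pass have absolute value at most $\frac14+2/\Lambda<\frac13$.

Next, we locate the rule that leaves $s_0$.
As long as the second pass has stayed in mode $s_0$, its exact offset is $\Lambda^j\eps-b_j$, and $b_j$ is either $0$ or at least $2$.
For $j<L$ we have $\Lambda^j\eps<1$, which forces $b_j=0$.
For $j=L$ we have $\Lambda^L\eps\ge1$, which forces $b_L\ge2$.
So the $L$-th rule leaves $s_0$, and $J_2>L$.

For $j\le\min(L,J_1)$, induction gives $a_j=b_j$, since $a_j-b_j=v_j-u_j$ is an integer of absolute value at most $\frac23$.
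None of $b_1,\dots,b_L$ equals $1$, so $J_1>L$.
Hence Lemma~\ref{lem:super} applies with $J=\min(J_1,H)$.
Put $J_*=\min(J_1,J_2,H)$.
For $j\le J_*$, induction gives $b_j=a'_j$, because
\[
|a'_j-b_j|\le|v_j|+|u_j|+\tfrac1{50}<1 .
\]

Finally, put $w_i=a_{L-1+i}$, so that $w_i=0$ for $i\le0$.
Let $i\ge1$ and $j=L-1+i\le J_*$.
The $j$-th rule of the second pass comes from a transition $\delta(s,p,q)=(w,s')$, and
\[
w+Ap+A^2q=b_j=a'_j=w_i+Aw_{i-L}+A^2w_{i-L+m}.
\]
By uniqueness of base-$A$ expansions, this transition reads $(w_{i-L},w_{i-L+m})$ and writes $w_i$.
These rules therefore give the first $J_*-L+1$ transitions of the $(L,m)$-run.
If $J_*=H$, that would be $(L+1)^2+1$ transitions, contrary to Lemma~\ref{lem:automaton}.
So $J_*$ is $J_1$ or $J_2$.
In both cases the last of these transitions writes $1$.
The run accepts, and $\M$ halts on $m$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:complete}}]
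For large $L$ the $(L,m)$-run accepts.
It writes $w_1,\dots,w_\tau$, where $2\le\tau\le(L+1)^2$ and only $w_\tau$ equals $1$.
Put
\[
J=L-1+\tau,\qquad a_j=w_{j-L+1},\qquad \eps_\sigma=\sum_{j=1}^Ja_j\Lambda^{-j}+\sigma\Lambda^{-J}.
\]
Then $u_J=\sigma$, and Lemma~\ref{lem:super} gives $|u_j|\le A/\Lambda\le\frac1{100}$ for $1\le j<J$.
Since $a_L\ge2$, we get $\Lambda^L\eps_\sigma=a_L+u_L\in(1,A)$.
So $L(\eps_\sigma)=L$ and $J\le H(\eps_\sigma)$.

Let the first pass use the digits $a_1,\dots,a_J$ in the scan mode.
Let the second pass use the digit $0$ in mode $s_0$ exactly $L-1$ times, followed by the rules of the $\tau$ transitions of the run.
Its digits are $b_j=a'_j$, so Lemma~\ref{lem:super} gives $|v_j-u_j|\le\frac1{50}$ for all $j\le J$.
Every offset thus has absolute value at most $\frac1{20}+\frac1{50}=\frac7{100}$, and $|v_J-\sigma|\le\frac1{50}$.
\end{proof}

\subsection{Proofs for the Rational Realization}

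\begin{proof}[\textbf{Proof of Lemma~\ref{lem:average}}]
We first show that every inactive term, of weight $W$ and value $V$, satisfies
\begin{equation}
W\max(1,V)\le1/C_* .
\label{eq:inactive}
\end{equation}
Let $(X,Y)$ be its arguments, and put $n=\log X$ and $z=\log Z_e$.
Since $S_e\le2X$, the definitions give
\[
\log(CW)\le N(n-4|z|),\qquad \log\max(1,V)\le c_m+\smax(|n|+|z|).
\]
Suppose $|z|\ge n/2$, which includes the case $n\le0$.
Then $n-4|z|\le-\frac12(|n|+|z|)$.
Since $N=2\smax$, we get $W\max(1,V)\le2^{c_m}/C$.
Suppose instead that $|z|<n/2$.
As the term is inactive, this means $1<X<X_0$.
Then $W\le X_0^N/C$ and $\max(1,V)\le2^{c_m}X_0^{\smax+1/2}\le2^{c_m}X_0^N$.
In both cases~\eqref{eq:inactive} follows from the definition of $C$.

Take $C_*\ge16|E|$.
There are $2|E|$ terms, so the inactive ones contribute at most $\frac18$ to the numerator of~\eqref{eq:R} and at most $\frac18$ to its denominator.
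All terms are inactive at $(1,1)$.
Hence $\kappa=1+\sum W(1-V)$, with the sum taken over the terms at $(1,1)$, lies in $[\frac78,\frac98]$.

\textit{i)}
Every rule has $e\ge3\Lambda$.
So an active term has $\varphi>(3\Lambda-\frac12)/\Lambda>2$, that is, $Y>X^2$.
In particular $X=\min(x,y)$, which determines whether the term is slow or fast.
The rule $e$ is then the unique integer at distance less than $\frac12$ from $\Lambda\varphi$.
A term with $W>1$ is active by~\eqref{eq:inactive}, and it has $|r_e(\varphi)|<\frac14$ by~\eqref{eq:monomials}.

\textit{ii)}
Collect $\kappa$ and the inactive terms of the numerator into a number $a\in[\frac78,\frac54]$.
Collect $1$ and the inactive terms of the denominator into a number $b\in[1,\frac98]$.
Put $\theta=a/b\in[\frac12,2]$.
If no term is active, then $R_m=\theta$.
Otherwise $R_m=(a+WV)/(b+W)$, which has the stated form with $1-\lambda=b/(b+W)$.

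\textit{iii)}
No term is active on $[\frac12,2]^2$.
On that square, the first derivatives of $CW$ and of $2^{-c_m}CWV$ are bounded by a constant, for each term.
So the numerator and the denominator of~\eqref{eq:R} have first derivatives $O(1/C_*)$.
The numerator is at most $\frac54$ and the denominator is at least $1$.
For large $C_*$ this gives $|\partial_xR_m|+|\partial_yR_m|\le\frac12$ on the square.
The claim follows from $R_m(1,1)=1$.
\end{proof}

The exponents in $Z_e$, $G_e$ and $W_e$ are constants.
For $X\ge100$, $|\tilde X-X|\le21$ and any $Y>0$, it follows that
\begin{equation}
f(\tilde X,Y)=f(X,Y)\,\bigl(1+O(1/X)\bigr)\qquad\text{for }f\in\{Z_e,G_e,W_e\}.
\label{eq:compare}
\end{equation}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:double}}]
Since $W>1$, the slow term of $e$ is active at $(X',Y)$.
Its value $S=S_e(X',Y)$ is within $1$ of $X'$ by~\eqref{eq:steer}.
Lemma~\ref{lem:average} gives
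\[
|X''-S|=(1-\lambda)(S-\theta)\le\frac{2(X+6)}{W}\le\frac{3X}{W}\le15 .
\]
Hence $|X''-X|\le21$.
For large $X_*$, \eqref{eq:compare} shows that $W_e(X,Y)$ and $W_e(X'',Y)$ are both at least $X/10>1$.

The bound on $W_e(X,Y)$ gives $|r_e(\varphi)|<\frac14$, and hence $G_e(X,Y)\ge X^2$.
The bound on $W_e(X'',Y)$ shows that the fast term of $e$ is active at $(Y,X'')$.
So
\[
Y''=\lambda'G_e(X'',Y)+(1-\lambda')\theta'\quad\text{with}\quad 1-\lambda'\le20/X,\quad\theta'\in[\tfrac12,2].
\]
Together with~\eqref{eq:compare}, this gives $Y''=G_e(X,Y)(1+O(1/X))$.
Take logarithms and multiply by $\eps\le1$.
By~\eqref{eq:monomials}, we obtain $|\varphi''-T_e(\varphi)|\le K/X$ for a constant $K$.

Finally, $L(\eps)=O(\log\log X)$, so $\log(1/\eta(\eps))=O((\log\log X)^2)$.
Therefore $K/X\le\eta(\eps)$ for all $X\ge X_*$, once $X_*$ is large enough.
\end{proof}

\subsection{Proofs for Undecidability}

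\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The constants $C_*$ and $X_*$ are fixed, so $R_m$ is computable from $m$.
It is subtraction-free because $\kappa>0$.
Its exponents do not depend on $m$.
Clearing denominators therefore gives nonnegative integer coefficients and a degree bound $D$ independent of $m$.

\medskip\noindent\emph{Part i).}
By Lemma~\ref{lem:average}, no term is active on the diagonal, so every equilibrium lies in $[\frac12,2]$.
By the same lemma, the square $[\frac12,2]^2$ is invariant, and solutions in it converge to $1$ at an exponential rate without increasing $\max(|x_{k-1}-1|,|x_k-1|)$.
So $1$ is the only equilibrium, and it is locally exponentially stable.

\medskip\noindent\emph{Part ii).}
Suppose $\M$ does not halt on $m$, and suppose some solution does not converge to $1$.
If no term were active at some $(x_{k-1},x_k)$, then $x_{k+1}\in[\frac12,2]$.
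No term would then be active at $(x_k,x_{k+1})$ either, so the solution would enter $[\frac12,2]^2$ and converge.
Hence a term is active at every step $k$, and
\[
\mu_k:=\min(x_{k-1},x_k)\ge X_0\qquad\text{for all }k\ge0 .
\]
Call step $k$ \emph{slow} or \emph{fast} according to its active term.
Call it \emph{closing} if it is slow and its rule is closing.
Put $g_k=1$ at closing steps and $g_k=0$ at all others.
Define the \emph{loss} $\ell_k$ by
\[
\mu_{k+1}=\mu_k+g_k-\ell_k .
\]

At a slow step, let $W$ and $S$ be the weight and value of the active term.
Here $\mu_k=x_{k-1}$ and $\mu_k-1<S\le\mu_k+g_k$.
So $x_{k+1}\le\mu_k+1<\mu_k^2<x_k$.
The next step is therefore fast, and $\mu_{k+1}=x_{k+1}$.
Lemma~\ref{lem:average} and $W\le\mu_k^N$ give
\begin{equation}
\ell_k\ge(1-\lambda)(S-\theta)\ge\frac{\mu_k-3}{1+W}\ge\frac{\mu_k-3}{1+\mu_k^N}>0 .
\label{eq:loss}
\end{equation}
At a fast step, $\mu_k=x_k$.
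If the next step is slow, then $x_{k+1}>x_k$ and $\ell_k=0$.
If the next step is fast again, then $x_{k+1}^2<x_k$, and so $\ell_k>\mu_k-\sqrt{\mu_k}>4$.
In particular, all losses are nonnegative.

There are infinitely many closing steps.
Otherwise $\mu_k$ would eventually be nonincreasing, and hence bounded.
Any two consecutive steps would then lose at least a fixed positive amount, contradicting $\mu_k\ge X_0$.

Let $k<k'$ be consecutive closing steps.
We claim that
\begin{equation}
\ell_k+\ell_{k+1}+\dots+\ell_{k'}\ge4 .
\label{eq:claim}
\end{equation}
Suppose not.
Then no two consecutive steps between $k$ and $k'$ are fast, so slow and fast steps alternate and $k'=k+2J$.
For $0\le j\le J$, let $(\hat X_j,\hat Y_j)=(x_{k+2j-1},x_{k+2j})$, and let $e_j$ be the rule active at this pair.
Put $X=\hat X_0\ge X_0$.
Since the losses total less than $4$, we have $X-4\le\hat X_j\le X+1$.
Then~\eqref{eq:loss} gives
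\[
W_{e_j}(\hat X_j,\hat Y_j)>\frac{X-7}{4}-1\ge\frac X5 .
\]
So Lemma~\ref{lem:double} applies to each of these pairs, with the same $X$.
Put $\eps=1/\log X\le\Lambda^{-m-2}$ and $\varphi_j=\eps\log\hat Y_j$.
The lemma gives $|r_{e_j}(\varphi_j)|<\frac14$ for $j\le J$, and $|\varphi_{j+1}-T_{e_j}(\varphi_j)|\le\eta(\eps)$ for $j<J$.
The rule $e_0$ is closing, so $T_{e_0}(\varphi_0)=\alpha+\eps$.
Thus $e_1,\dots,e_J$ and $\varphi_1,\dots,\varphi_J$ form an $\eta(\eps)$-round.
By Lemma~\ref{lem:sound}, $\M$ halts on $m$.
This contradiction proves~\eqref{eq:claim}.

Let $k_1<k_2<\cdots$ be the closing steps.
Add up~\eqref{eq:claim} for the first $p-1$ consecutive pairs.
Each loss is counted at most twice, so $\ell_{k_1}+\dots+\ell_{k_p}\ge2(p-1)$.
Hence
\[
\mu_{k_p+1}\le\mu_{k_1}+p-2(p-1),
\]
which is negative for large $p$.
This is impossible, so every solution converges to $1$.
Stability was shown in part \textit{i)}.

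\medskip\noindent\emph{Part iii).}
Suppose $\M$ halts on $m$.
Fix $m$, let $L$ be large, and take $e_1,\dots,e_{2J}$ and $\eps_\sigma$ from Lemma~\ref{lem:complete}.
For $(\sigma,\xi)\in[-\frac1{20},\frac1{20}]\times[-1,1]$, put
\[
\eps=\eps_\sigma,\qquad X=2^{1/\eps},\qquad \varphi_1=\alpha+\eps+\frac{2K\xi}{X},\qquad(\hat X_1,\hat Y_1)=(X,X^{\varphi_1}).
\]
Let $\hat X_1,\hat Y_1,\hat X_2,\hat Y_2,\dots$ be the solution with these initial values, and put $\varphi_j=\eps\log\hat Y_j$.
We have $\log X>\Lambda^{L-1}$ and $J=O(L^2)$.
So for large $L$ we have $X\ge4C\ge X_0$ and $6J/X^2\le1$.

We show by induction on $j\le2J$ that
\begin{equation}
|\hat X_{j+1}-S_{e_j}(\hat X_j,\hat Y_j)|\le\frac3{X^2},\qquad
|\varphi_{j+1}-T_{e_j}(\varphi_j)|\le\frac KX .
\label{eq:track}
\end{equation}
Assume this for all smaller indices.
None of the earlier rules is closing, so $|\hat X_j-X|\le6J/X^2\le1$.
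All errors so far, including that in $\varphi_1$, are at most $2K/X\le2\eta(\eps)$.
Each pass has length $J\le H(\eps)$.
So by~\eqref{eq:error}, the offset $r_{e_j}(\varphi_j)$ is within $4/\Lambda<\frac1{100}$ of the exact offset.
Lemma~\ref{lem:complete} then gives $|r_{e_j}(\varphi_j)|\le\frac18$.
By~\eqref{eq:monomials}, \eqref{eq:compare} and $N\ge8$,
\[
W_{e_j}(\hat X_j,\hat Y_j)\ge\frac{X^{N/2}}{4C}\ge X^3 .
\]
Lemma~\ref{lem:double} now gives~\eqref{eq:track}.

Consider the continuous map
\[
(f_1,f_2)(\sigma,\xi)=(\hat X_{2J+1}-\hat X_1,\ \hat Y_{2J+1}-\hat Y_1).
\]
The last rule is closing, so $|\varphi_{2J+1}-\alpha-\eps|\le K/X$.
Comparing with $\varphi_1$ shows that $f_2<0$ for $\xi=1$ and $f_2>0$ for $\xi=-1$.

The last offset is within $\frac3{100}$ of $\sigma$.
It is therefore at least $\frac1{50}$ for $\sigma=\frac1{20}$, and at most $-\frac1{50}$ for $\sigma=-\frac1{20}$.
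By~\eqref{eq:monomials} and~\eqref{eq:compare}, as $L\to\infty$ the number $Z_{e_{2J}}(\hat X_{2J},\hat Y_{2J})$ tends to $\infty$ in the first case and to $0$ in the second, uniformly in $\xi$.
Then~\eqref{eq:steer} and~\eqref{eq:track} show that $f_1$ tends to $1$ and to $-1$, respectively.

For large $L$, the Poincar\'e--Miranda theorem gives a common zero of $f_1$ and $f_2$.
The corresponding solution is periodic, and it contains the term $X>2^{\Lambda^{L-1}}$.
It is nonconstant by part \textit{i)}.
Each periodic solution is bounded, so letting $L\to\infty$ yields infinitely many of them.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:undecidable}}]
By Theorem~\ref{thm:main}, each of the first three properties holds for $R_m$ exactly when $\M$ does not halt on $m$.
The fourth holds exactly when it does.
The existence of a nonconstant solution with a given period is a first-order sentence about the real field, and so it is decidable.
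A computable bound on the smallest period would therefore decide the fourth property.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:incomplete}}]
The set of $m$ for which a sound proof method certifies $R_m$ is recursively enumerable.
By Theorem~\ref{thm:main}, it is contained in the set of non-halting inputs.
The latter set is not recursively enumerable, so the two sets differ in infinitely many elements.

A semialgebraic Lyapunov function proves GAS by the usual Lyapunov argument.
Its existence can be semi-decided: enumerate the formulas that might define its graph, with undetermined real coefficients, and apply Tarski's procedure to each.
So these functions form a sound proof method.

If $\M$ halts on $m$, then $R_m$ has a nonconstant solution of some fixed period.
This is a true first-order sentence about the real field, and hence it is provable in ZFC.
If ZFC is consistent, then the equations $R_m$ that it proves to be GAS also form a sound proof method.
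\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:one}}]
Conjugating by $x\mapsto\log(x/\bar x)$, we may assume that $f:\mathbb{R}\to\mathbb{R}$ and $\bar x=0$.

Suppose $0$ is GAS, and let $g$ be $f$ or $f\circ f$.
Then $g$ has no fixed point other than $0$, so $g(x)-x$ has constant sign on each open half-line.
If $g(x)>x$ for $x>0$, then positive orbits of $g$ increase and do not converge to $0$.
So $g(x)<x$ for $x>0$, and likewise $g(x)>x$ for $x<0$.

Conversely, assume the two inequalities.
For $\rho>0$ let $I_\rho=[\min_{[0,\rho]}f,\ \rho]$, which contains $f([0,\rho])$.
A negative $y\in I_\rho$ equals $f(x)$ for some $x\in(0,\rho]$, so $y<f(y)=f(f(x))<x\le\rho$.
Hence $I_\rho$ is invariant.
Its union with the analogous interval built from $[-\rho,0]$ is a compact invariant interval that contains $[-\rho,\rho]$ and shrinks to $\{0\}$ as $\rho\to0$.
This proves stability.
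By Coppel's theorem, every orbit in such an interval converges, and its limit must be the only fixed point, $0$.

For rational $f$ with integer coefficients, the existence of an $\bar x$ satisfying the criterion is a first-order sentence about the real field, and so it is decidable.
\end{proof}

\end{document}
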